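# Exact rates of normal approximation for coverage models over binomial point processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Place $n$ balls of radius $\rho$ independently and uniformly in a $d$-dimensional torus of volume $n$. For the covered volume and the number of isolated centres, we determine the Kolmogorov distance from the normal law for every $n$ and $\rho$, up to factors depending only on $d$. We also find its exact asymptotics whenever it tends to zero. For fixed $\rho$ this proves the conjecture of Goldstein and Penrose that the rate for the covered volume is $\Theta(n^{-1/2})$. The proof combines an Edgeworth expansion, uniform in the radius, with an inequality showing that the skewness of the covered volume never degenerates.

## 1. Introduction

Scatter $n$ independent uniform points in a $d$-dimensional torus of volume $n$. Write $V$ for the volume lying within distance $\rho$ of some point, and $S$ for the number of points with no other point within distance $\rho$. These are basic statistics of coverage processes and of random geometric graphs [7, 13].

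Goldstein and Penrose [5] showed by size-biased couplings that, for fixed $\rho$, the standardized $V$ and $S$ are within $O(n^{-1/2})$ of the normal law in Kolmogorov distance. They deduced a matching lower bound for $S$ from its integrality, and conjectured one for $V$. Upper bounds have since been obtained for general grains [10], stabilizing functionals [11], vectors of intrinsic volumes [9] and caps on a sphere [8]. To our knowledge, the lower bound for $V$ has remained open.

One may also ask for the true rate when $\rho$ varies with $n$. For classical occupancy, Englund [2] found it for all parameter values. Thäle [17] recently proved uniform bounds for random polygons, with optimality for the vertex count again coming from integrality. For the present models, the bounds of [5] lose a factor exponential in the ball volume $\phi$. For $\phi\to\infty$, Penrose and Yang [15] obtain the rate $O(e^{-\delta\phi}+(\mathbb ES)^{-1/2})$ for singletons, in the different setting of nonuniform points in a domain with boundary.

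We settle both questions on the torus. The distance is always of order $\min(1,\Lambda^{-1/2})$ for an explicit $\Lambda=\Lambda(n,\rho)$, and we identify the leading constant whenever $\Lambda\to\infty$. In dimension one with $\rho=1$, for instance, $\sqrt n$ times the distance for $V$ tends to about $0.148$. The upper bound in [5] is about $6425$.

Our approach is through characteristic functions. We pass from Poisson to binomial input by Bartlett's formula [1], as is done for urn models in [12]. The Poisson functional is expanded by Tikhomirov's method [18]; see [16] for related expansions. High frequencies are controlled by conditioning outside separated blocks, an idea found in [6] and, in stochastic geometry, in [14]. The form of the constants goes back to Esseen [3].

Two further ingredients are needed. The first is a resampling estimate that has the correct order at every density (Lemma 4.2). The second concerns the third cumulant of $V$, which is a sum of terms of both signs and might vanish at some radius. We write it as the integral of a single function and show that this function has constant sign (Lemma 3.3).

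## 2. Results

Let $d\ge1$ and $n\ge2$. Let $\mathbb T_n$ be the cube $[0,n^{1/d})^d$ with the Euclidean toroidal metric, and let $U_1,\dots,U_n$ be independent and uniform in $\mathbb T_n$. With $B_r(x)$ a closed ball and $|\cdot|$ denoting volume, set
$$
V:=\Big|\bigcup_{j=1}^nB_\rho(U_j)\Big|,\qquad S:=\#\{j:U_k\notin B_\rho(U_j)\text{ for all }k\ne j\}.
$$
We take $0<\rho<\rho_n:=\frac12\sqrt d\,n^{1/d}$. Since $\rho_n$ is the diameter of $\mathbb T_n$, both variables are constant for larger $\rho$. In the stated range both have positive variance, as one sees by comparing a tight cluster of all the points with the configuration in which one point is moved to the antipode.

For a random variable $X$, write $\mu_X$ for its mean and $\sigma_X$ for its standard deviation. With $\Phi$ the standard normal distribution function, put
$$
\hat X:=\frac{X-\mu_X}{\sigma_X},\qquad\gamma_X:=\mathbb E\hat X^3,\qquad D_X:=\sup_x|P[\hat X\le x]-\Phi(x)|.
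$$
Let $\pi_d$ be the volume of the unit ball, let $\phi:=\pi_d\rho^d$, and define
$$
\Lambda_V:=n\phi(1+\phi)^{d-2}e^{-\phi},\qquad\Lambda_S:=n\phi(1+\phi)^{-1}e^{-\phi}.
$$
Positive constants $c,C$, and those implied by $O(\cdot)$ and $\asymp$, depend only on $d$ unless a subscript indicates otherwise. Limits "as $\Lambda\to\infty$" hold along every sequence of pairs $(n,\rho)$ on which $\Lambda\to\infty$.

The constant for $V$ needs more notation. Put $\xi(u):=e^u-1-u$ and
$$
\begin{aligned}
G(h;w_1,w_2,w_3):={}&e^{w_1+w_2+w_3-h}+(h-1)(e^{w_1}+e^{w_2}+e^{w_3}-2)\\
&+\sum_{j<k}\big[\xi(w_j)\xi(w_k)-(e^{w_j}-1)(e^{w_k}-1)\big].
\end{aligned}
$$
For balls in $\mathbb R^d$, let $w(x):=|B_\rho(0)\cap B_\rho(x)|$ and $h(x,y):=|B_\rho(0)\cap B_\rho(x)\cap B_\rho(y)|$. Set
$$
g_V(\rho):=e^{-2\phi}\int\xi(w(x))\,dx,\qquad
\kappa_V(\rho):=e^{-3\phi}\iint G\big(h(x,y);w(x),w(y),w(x-y)\big)\,dx\,dy.
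$$
Both integrands have bounded support, and $g_V$ is the limiting variance in [5].

**Theorem 2.1.** *We have $\kappa_V(\rho)>0$ for every $d$ and $\rho$. As $\Lambda_V\to\infty$,*
$$
\sup_x\Big|P[\hat V\le x]-\Phi(x)-\frac{\gamma_V}{6}(1-x^2)\Phi'(x)\Big|=o(\Lambda_V^{-1/2}),\tag{2.1}
$$
*and*
$$
D_V\sim\frac{-\gamma_V}{6\sqrt{2\pi}}\sim\frac{\kappa_V(\rho)}{6\sqrt{2\pi n}\;g_V(\rho)^{3/2}}\asymp\Lambda_V^{-1/2}.\tag{2.2}
$$
*In particular, for fixed $\rho$, $\sqrt n\,D_V$ has a finite and strictly positive limit.*

Let $6b_d$ be the volume of the set of $(x,y)\in\mathbb R^{2d}$ for which the geometric graph on $\{0,x,y\}$ with distance parameter 1 is connected. Put $\lambda:=b_dn\rho^{2d}$.

**Theorem 2.2.** *As $\Lambda_S\to\infty$, we have $\sigma_S^2\asymp\Lambda_S$, $\gamma_S=O(\Lambda_S^{-1/2})$, and*
$$
D_S\sim\frac1{\sqrt{2\pi}}\Big(\frac{1+e^{-2\lambda}}{2\sigma_S}+\frac{|\gamma_S|}6\Big).\tag{2.3}
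$$

The last result is nonasymptotic and places no restriction on the parameters.

**Theorem 2.3.** *For all $n\ge2$, all $\rho\in(0,\rho_n)$ and $X\in\{V,S\}$,*
$$
c\min(1,\Lambda_X^{-1/2})\le D_X\le C\min(1,\Lambda_X^{-1/2}).
$$

These theorems are proved in Sections 6, 7 and 8, respectively.

### Remarks

By Theorem 2.3, $X$ is asymptotically normal if and only if $\Lambda_X\to\infty$. For $V$ this is the whole window between the first overlaps, at $\phi\asymp1/n$, and the coverage threshold, at $\phi=\log n+(d-1)\log\log n+O(1)$.

The term $e^{-2\lambda}$ in (2.3) is a parity effect. It matters only when $\phi=O(n^{-1/2})$, where all but a few of the nonisolated points occur in pairs.

Unlike the bounds in [5], those in Theorem 2.3 have unspecified constants. We do not treat boundaries, nonuniform points or growing dimension.

## 3. Lemmas

A *dependency graph* for a family of random variables is a graph on the index set such that any two disjoint index sets with no edge between them carry independent subfamilies.

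**Lemma 3.1.** *Let $T_1,\dots,T_m$ be centred, with a dependency graph of maximum degree $D$, and let $T=\sum_jT_j$. Then $|\mathbb ET^k|\le C_Dm\max_j\mathbb E|T_j|^k$ for $k=2,3$, and*
$$
\Big|\mathbb Ee^{iT}-\exp\Big(-\frac12\mathbb ET^2-\frac i6\mathbb ET^3\Big)\Big|\le C_D\,m\max_j\mathbb ET_j^4.
$$

*Proof.* Fix $j$. Let $Z_0=0$, and for $r=1,2,3$ let $Z_r$ be the sum of the $T_k$ with $k$ within graph distance $r$ of $j$. By independence,
$$
\mathbb ET_jT=\mathbb ET_jZ_1,\qquad\mathbb ET_jT^2=\mathbb ET_jZ_1^2+2\mathbb ET_jZ_1(Z_2-Z_1).\tag{3.1}
$$
The first assertion now follows from Hölder's inequality.

Let $a=\max_k\|T_k\|_4$, and let implied constants depend on $D$. For $u\in[0,1]$ put $f(u)=\mathbb Ee^{iuT}$, $f_r=\mathbb Ee^{iu(T-Z_r)}$ and $\zeta_r=e^{iu(Z_r-Z_{r-1})}-1$. Then
$$
e^{iuT}=e^{iu(T-Z_1)}+\zeta_1e^{iu(T-Z_2)}+\zeta_1\zeta_2(1+\zeta_3)e^{iu(T-Z_3)},
$$
so
$$
\mathbb ET_je^{iuT}=f_2\,\mathbb ET_j\zeta_1+f_3\,\mathbb ET_j\zeta_1\zeta_2+O(a^4).
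$$
Clearly $f_3=f+O(a)$. Since $Z_2$ is centred and independent of $T-Z_3$,
$$
f-f_2=iu\,\mathbb EZ_2e^{iu(T-Z_2)}+O(a^2)=iu\,\mathbb EZ_2e^{iu(T-Z_3)}+O(a^2)=O(a^2).
$$
Expanding $\zeta_1,\zeta_2$ and using (3.1) gives
$$
\mathbb ET_je^{iuT}=\big(iu\,\mathbb ET_jT-\tfrac12u^2\,\mathbb ET_jT^2\big)f(u)+O(a^4).
$$
Summing over $j$, we get $f'(u)=-(u\mathbb ET^2+\frac i2u^2\mathbb ET^3)f(u)+O(ma^4)$. The coefficient of $f$ has nonpositive real part, so solving this linear equation on $[0,1]$ gives the result. ∎

From now on $\eta$ is a unit-intensity Poisson process on $\mathbb T_n$, with $N$ points in total. Given $N=n$, it is distributed as $\{U_1,\dots,U_n\}$.

**Lemma 3.2.** *If $|A|\le n/2$ and $H\ge0$ is a function of $\eta\cap A$, then $\mathbb E[H\mid N=n]\le C\,\mathbb EH$.*

*Proof.* On $\{\eta(A)=j\}$, the conditional law of $\eta\cap A$ has density $P[\eta(A^c)=n-j]/P[N=n]$ with respect to the unconditional law. By Stirling's formula, the numerator is $O(n^{-1/2})$ and the denominator is at least $cn^{-1/2}$. ∎

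The next inequality fixes the sign of the skewness of $V$.

**Lemma 3.3.** *If $0\le h\le\min(w_1,w_2,w_3)$, then $G(h;w_1,w_2,w_3)\ge e^h\xi(h)/100$.*

*Proof.* Write $\xi=\xi(h)$, $a_j=w_j-h$, $x_j=e^{a_j}-1$ and $\delta_j=\xi(w_j)-\xi=e^hx_j-a_j$. All of these are nonnegative. Substitute $e^{w_j}=e^h(1+x_j)$ and $\xi(w_j)=\xi+\delta_j$ in $G$. The products $x_jx_k$ cancel, and the linear terms sum to $-\xi e^h\sum x_j+2\xi\sum\delta_j$. Hence
$$
G=G_0+\xi\sum_j(\delta_j-a_j)+\sum_{j<k}\delta_j\delta_k+e^{2h}x_1x_2x_3,\tag{3.2}
$$
where $G_0=1-e^h+he^h+\xi^2-2h\xi$. Comparing power series shows that $1-e^h+he^h\ge(1+h/3)\xi$, so
$$
G_0\ge\xi\,(e^h-8h/3).
$$
We also have $\delta_j-a_j\ge(e^h-2)a_j$.

If $h\ge\log2$, it follows that $G\ge G_0\ge(1-8/(3e))e^h\xi\ge e^h\xi/100$.

Suppose $h<\log2$, and assume that $a_1$ is the smallest $a_j$. Since $e^u-2u\ge2-2\log2$ for all $u$,
$$
\delta_j-a_j=(e^{w_j}-2w_j)-(e^h-2h)\ge2-2\log2-e^h+2h.
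$$
Using this for $j=2,3$ gives
$$
G_0+\xi\sum_{j=2}^3(\delta_j-a_j)\ge\xi\big(4-4\log2+\tfrac43h-e^h\big)\ge0.15\,\xi.
$$
The last step holds because the bracket is concave, with values $0.227\ldots$ at $0$ and $0.151\ldots$ at $\log2$.

Next put $B=(1-h)\xi$. As $\xi\le\frac23h^2$ on $[0,\log2]$ and $(1-h)h^2\le4/27$, we have $B\le8/81$. Therefore
$$
\xi(\delta_1-a_1)+e^{2h}x_1x_2x_3\ge a_1^3-Ba_1\ge-\frac{2}{3\sqrt3}B^{3/2}\ge-\frac2{3\sqrt3}\sqrt{\frac8{81}}\;\xi\ge-0.121\,\xi.
$$
By (3.2), $G\ge0.029\,\xi\ge e^h\xi/100$. ∎

## 4. Block and resampling constructions

In Sections 4–7, $X$ is $V$ or $S$, and $\Lambda=\Lambda_X$ exceeds a suitable constant. Since $\Lambda\le Cne^{-\phi/2}$, this makes $n$ large and $\phi\le2\log n$. We write $X(\eta)$ for the same functional evaluated at $\eta$.

Divide $\mathbb T_n$ into $m$ congruent cubes $Q_j$ of side $\ell$, where $20\le\ell/\max(\rho,1)\le40$. Then $m\asymp n/(1+\phi)$, so $m\ge cn/\log n$. Let $Q_j^+$ and $Q_j^{++}$ be the blocks of $3^d$ and $5^d$ cubes centred on $Q_j$, and let $N_j=\eta(Q_j)$.

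Put $p:=\Lambda/m$, so that $p\le C$. Put $v:=\phi(1+\phi)^{-d}$ if $X=V$, and $v:=1$ if $X=S$. Define nonnegative variables $Y_j$ by the following table, which also gives the orders of $p$ and $v$.

| Case | $Y_j$ | $X(\eta)$ | $p$ | $v$ |
|---|---|---|---|---|
| $V$, $\rho\le1$ | $\int_{Q_j}(\eta(B_\rho(x))-1)^+dx$ | $\phi N-\sum Y_j$ | $\phi$ | $\phi$ |
| $V$, $\rho>1$ | uncovered volume in $Q_j$ | $n-\sum Y_j$ | $\phi^de^{-\phi}$ | $\phi^{1-d}$ |
| $S$, $\rho\le1$ | number of nonisolated points in $Q_j$ | $N-\sum Y_j$ | $\phi$ | $1$ |
| $S$, $\rho>1$ | number of isolated points in $Q_j$ | $\sum Y_j$ | $\phi e^{-\phi}$ | $1$ |

Each $Y_j$ is determined by $\eta\cap Q_j^+$. Informally, it is nonzero with probability about $p$, and is then of size about $v$.

**Lemma 4.1.** *For each integer $k\ge1$, $\mathbb EY_j^k\le C_kpv^k$.*

*Proof.* Let $\rho\le1$ and $K=\eta(Q_j^+)$, a Poisson variable with bounded mean. Then $Y_j\le CvK$. Moreover $Y_j=0$ unless two of these $K$ points are within distance $2\rho$. Given $K$, that event has probability at most $CK^2\phi$, and the bound follows.

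Let $\rho>1$. For $S$, we have $Y_j\le C$ by packing, and $\mathbb EY_j=\ell^de^{-\phi}$. For $V$, slicing along lines parallel to $x-y$ shows that
$$
|B_\rho(x)\cup B_\rho(y)|\ge\phi+c\rho^{d-1}|x-y|,\qquad x,y\in Q_j.
$$
Hence
$$
\mathbb EY_j^k=\int_{Q_j^k}e^{-|\bigcup_lB_\rho(x_l)|}\,dx_1\cdots dx_k\le C_k\ell^de^{-\phi}\rho^{-d(d-1)(k-1)}\le C_kpv^k.\qquad∎
$$

We now remove the regression on $N$. Set
$$
X_*:=X(\eta)-\mathbb EX(\eta)-\beta(N-n),\qquad\beta:=n^{-1}\operatorname{Cov}(X(\eta),N),\qquad\sigma_*^2:=\mathbb EX_*^2.
$$
Then $X_*$ is uncorrelated with $N$. Given $N=n$, it is distributed as $X$ minus a constant.

By the table, $X_*=\sum_jT_j$, where
$$
T_j=\pm\big(Y_j-\mathbb EY_j-\beta'(N_j-\ell^d)\big),\qquad\beta'=n^{-1}\operatorname{Cov}\Big(\sum_lY_l,N\Big).
$$
Variables determined by the sets $\eta\cap Q_j^+$ have a dependency graph of degree at most $5^d$. So Lemmas 3.1 and 4.1 and the Cauchy–Schwarz inequality give $\beta'^2\le Cpv^2/\ell^d$. Since $\mathbb E|N_j-\ell^d|^k\le C_k\ell^{dk/2}$ and $p\le C$, we obtain
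$$
\mathbb E|T_j|^k\le C_kpv^k,\qquad k\ge2.\tag{4.1}
$$

Fix one of the cubes $Q$. Obtain $\eta'$ from $\eta$ by relocating each point of $\eta\cap Q$ independently and uniformly in $Q$, and set $\Delta:=X(\eta)-X(\eta')$.

**Lemma 4.2.**

*(a) Let $X=V$ and $\varepsilon\in(0,1)$. Then $P[c_\varepsilon v\le|\Delta|\le\varepsilon v]\ge c_\varepsilon p$.*

*(b) Let $X=S$. If $\rho\le1$, then $P[|\Delta|=k]\ge c\phi^{k-1}$ for $k=2,3$. If $\rho>1$, then $P[|\Delta|=1]\ge cp$.*

*Proof.* Suppose first that $\rho\le1$, and let $k\in\{2,3\}$. With probability at least $c$, the process $\eta$ has exactly $k$ points in $Q$ and none in $Q^+\setminus Q$, and the relocated points are at mutual distances greater than $2\rho$. Given this, the original $k$ points are independent and uniform in $Q$.

They are within distance $\rho$ of each other with probability at least $c\phi^{k-1}$, which gives (b). For (a), take $k=2$ and require their distance to lie in $[(2-2\delta)\rho,(2-\delta)\rho]$. For small $\delta=\delta(\varepsilon)$, the two balls then overlap in a volume between $c_\varepsilon v$ and $\varepsilon v$. This event has probability at least $c_\varepsilon\phi$.

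Now suppose $\rho>1$. Let $o$ be the centre of $Q$, and let $Q^\rho$ be the closed $\rho$-neighbourhood of $Q$. Relocation affects neither coverage nor isolation outside $Q^\rho$.

Divide each cube into $J=\lceil400\sqrt d\rceil^d$ congruent cubic *cells*. These have diameter at most $\rho/10$ and volume at least $c$. For $x\in B_\rho(o)$, let $H_x$ be the event that every cell of $Q^+$ disjoint from $B_{1.1\rho}(x)$ contains at least $2J$ points of $\eta$. Then $P[H_x]\ge c$, and on $H_x$ the following hold.

(i) Every $y\in Q^\rho$ with $|y-x|>\rho$ has at least two points of $\eta$ within distance $\rho$. To see this, use the cell containing $y+\frac\rho2(y-x)/|y-x|$.

(ii) Given $\eta$, with probability at least $J^{-2J}$ every cell of $Q^+$ contains at least two points of $\eta'$. Indeed, the cells outside $Q$ already do, and $Q$ contains at least $2J$ points. In that case $\eta'$ covers $Q^\rho$ and has no isolated point there.

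For (b), count the isolated points $x\in\eta\cap B_\rho(o)$ for which $H_x$ holds. By the Mecke formula, their mean number is at least $c\phi e^{-\phi}$. By (i), such a point is the only isolated point in $Q^\rho$. So one exists with probability at least $cp$, and (ii) gives (b).

For (a), let $r=\delta\rho^{1-d}$, where $\delta=\delta(\varepsilon)\le1/20$ is small enough that $\pi_d(16r)^d\le\varepsilon v$. Fix a finite partition of the unit sphere into sets of positive measure, within each of which all inner products are at least $3/4$. It divides the shell $B_{\rho+2r}(x)\setminus B_{\rho+r}(x)$ into sectors of volume at least $c\delta$.

Let $E_x$ be the event that $H_x$ holds, that $B_{\rho+r}(x)$ contains no point of $\eta$, and that each sector contains a point of $\eta$. These conditions involve disjoint regions, and $|B_{\rho+r}(x)|\le\phi+C$. Hence $P[E_x]\ge c_\varepsilon e^{-\phi}$.

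Suppose $E_x$ holds and $16r\le s:=|y-x|\le\rho$. A point $u\in\eta$ in the sector corresponding to the direction of $y-x$ satisfies
$$
|y-u|^2\le s^2+(\rho+2r)^2-\tfrac32s\rho\le\rho^2+8r\rho-\tfrac12s\rho\le\rho^2.
$$
Together with (i), this shows that the uncovered part of $Q^\rho$ contains $B_r(x)$ and is contained in $B_{16r}(x)$.

In particular, the set of $x\in B_\rho(o)$ for which $E_x$ holds has volume at most $v$. Its mean volume is at least $c_\varepsilon\phi e^{-\phi}$. It therefore has positive volume with probability at least $c_\varepsilon\phi e^{-\phi}/v\ge c_\varepsilon p$. On that event, (ii) gives $\pi_dr^d\le|\Delta|\le\pi_d(16r)^d$ with conditional probability at least $c$. This proves (a). ∎

Put $\mathcal E(t):=\mathbb E[1-\cos t\Delta]$. Lemma 4.2 gives $\mathbb E\Delta^2\ge cpv^2$, and also
$$
X=V:\qquad\mathcal E(t)\ge c_Kp\,v^2t^2\qquad(|t|\le K/v,\text{ any fixed }K>1);\tag{4.2}
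$$
$$
X=S:\qquad\mathcal E(t)\ge cp\,t^2,\qquad\mathcal E(\pi+t)\ge cp\,(t^2+\min(\phi,1))\qquad(|t|\le\pi/2).\tag{4.3}
$$
For the last bound with $\rho\le1$, use $\mathcal E(\pi+t)\ge c\phi(1-\cos2t)+c\phi^2(1+\cos3t)$ and distinguish whether $|t|\le\pi/6$.

## 5. The characteristic function

Call an index set $I$ *separated* if the blocks $Q_j^{++}$, $j\in I$, are disjoint and have total volume at most $n/2$. The indices can be partitioned into at most $3\cdot9^d$ separated sets: colour them greedily with $9^d$ colours, and split each colour class into three nearly equal parts.

Put $W:=X_*/\sigma_*$ and $M:=(N-n)/\sqrt n$.

**Proposition 5.1.** *We have $\sigma_*^2\asymp\Lambda v^2$ and $\mathbb E[W^{16}\mid N=n]\le C$. Moreover, for real $t,\tau$ and $|\theta|\le\pi\sqrt n$,*
$$
|\mathbb Ee^{itX}|\le Ce^{-cm\mathcal E(t)},\tag{5.1}
$$
$$
|\mathbb Ee^{i\tau W+i\theta M}|\le\exp\big(C\tau^2-c\min(\theta^2,m)\big).\tag{5.2}
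$$

*Proof.* Fix a separated set $I$ with $\#I\ge cm$. For $j\in I$, let $\tilde T_j$ be the sum of the $T_l$ with $Q_l\subset Q_j^+$. It is determined by $\eta\cap Q_j^{++}$. Let $\mathcal F_0$ be generated by $\eta$ outside $\bigcup_{j\in I}Q_j$, and let $\mathcal F$ be generated by $\mathcal F_0$ and the counts $N_j$, $j\in I$. Then $X_*-\sum_{j\in I}\tilde T_j$ is $\mathcal F_0$-measurable. Given either $\sigma$-field, the pairs $(\tilde T_j,N_j)$, $j\in I$, are independent.

The difference of two copies of $\tilde T_j$ that are conditionally independent given $\mathcal F$ has the law of $\Delta$. Hence
$$
\sigma_*^2\ge\mathbb E\operatorname{Var}(X_*\mid\mathcal F)=\tfrac12(\#I)\,\mathbb E\Delta^2\ge c\Lambda v^2.
$$
The reverse bound follows from (4.1) and Lemma 3.1.

For any separated set $I'$, Lemma 3.2, Rosenthal's inequality and (4.1) give
$$
\mathbb E\Big[\Big(\sum_{j\in I'}T_j\Big)^{16}\,\Big|\,N=n\Big]\le C\big((mpv^2)^8+mpv^{16}\big)\le C\sigma_*^{16}.
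$$
The moment bound follows by Minkowski's inequality.

Let $\chi_j=\mathbb E[e^{it\tilde T_j}\mid\mathcal F]$. This is a function of $\eta\cap Q_j^{++}$, and $\mathbb E|\chi_j|^2=1-\mathcal E(t)$. Since $N$ is $\mathcal F$-measurable, Lemma 3.2 gives
$$
|\mathbb Ee^{itX}|\le\mathbb E\Big[\prod_{j\in I}|\chi_j|\,\Big|\,N=n\Big]\le C\prod_{j\in I}\mathbb E|\chi_j|\le C(1-\mathcal E(t))^{\#I/2}.
$$
This proves (5.1).

For (5.2), put $t=\tau/\sigma_*$ and $s=\theta/\sqrt n$, and condition on $\mathcal F_0$ instead. Let $(\Delta_T,\Delta_N)$ be the difference of two conditionally independent copies of $(\tilde T_j,N_j)$. The same factorization bounds the left side of (5.2) by
$$
\exp\big(-\tfrac12(\#I)\,\mathbb E[1-\cos(t\Delta_T+s\Delta_N)]\big).
$$
Now use $1-\cos(a+b)\ge\frac12(1-\cos b)-\frac12a^2$, together with $\mathbb E\Delta_T^2\le Cpv^2$ and
$$
\mathbb E[1-\cos s\Delta_N]=1-e^{-2\ell^d(1-\cos s)}\ge c\min(\ell^ds^2,1).
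$$
Since $m\ell^d=n$, this gives (5.2). ∎

Define $\Psi(x):=\Phi(x)+\frac16\gamma_X(1-x^2)\Phi'(x)$. Its Fourier–Stieltjes transform is $\hat\Psi(\tau)=e^{-\tau^2/2}(1+\frac16\gamma_X(i\tau)^3)$.

**Proposition 5.2.** *Let $\gamma_*:=\mathbb EW^3$. Then $\gamma_*=O(\Lambda^{-1/2})$, and*
$$
\sigma_X/\sigma_*=1+O(\Lambda^{-3/4}),\qquad\gamma_X=\gamma_*+O(\Lambda^{-3/4}),
$$
$$
\mathbb Ee^{i\tau\hat X}=\hat\Psi(\tau)+O(\Lambda^{-3/4})\qquad\text{for }|\tau|\le\tfrac12\log\Lambda.
$$

*Proof.* The variable $\tau W+\theta M$ has variance $\tau^2+\theta^2$. It is the sum of the $m$ terms $\tau T_j/\sigma_*+\theta(N_j-\ell^d)/\sqrt n$. By (4.1) and $m\ge c\Lambda$, for $k=3,4$ each term has $k$th absolute moment at most $Cm^{-1}(|\tau|+|\theta|)^k\Lambda^{1-k/2}$. So Lemma 3.1 shows that all third moments of $(W,M)$ are $O(\Lambda^{-1/2})$, and that
$$
\mathbb Ee^{i\tau W+i\theta M}=e^{-(\tau^2+\theta^2)/2}\Big(1-\frac i6\mathbb E(\tau W+\theta M)^3\Big)+O\Big(\frac{(1+|\tau|+|\theta|)^4}\Lambda\Big).\tag{5.3}
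$$
Fourier inversion in $N$ gives Bartlett's formula
$$
\psi(\tau):=\mathbb E[e^{i\tau W}\mid N=n]=\frac1{2\pi\sqrt n\,P[N=n]}\int_{-\pi\sqrt n}^{\pi\sqrt n}\mathbb Ee^{i\tau W+i\theta M}\,d\theta.
$$
The prefactor is $(2\pi)^{-1/2}+O(1/n)$.

Let $R=\log\Lambda$ and $|\tau|\le R$. Recall that $m\ge cn/\log n$ and $\Lambda\le Cn$. By (5.2), for a large enough constant $K$ the range $|\theta|>KR$ contributes $O(1/\Lambda)$. Integrating (5.3) over the remaining range gives
$$
\psi(\tau)=\psi_0(\tau)+O(R^5/\Lambda),\qquad\psi_0(\tau):=e^{-\tau^2/2}\Big(1+i\alpha\tau+\frac{\gamma_*}6(i\tau)^3\Big),\tag{5.4}
$$
where $\alpha=-\frac12\mathbb EWM^2=O(\Lambda^{-1/2})$.

We recover the moments by interpolation. Let $u=\psi-\psi_0$ and $\delta=\Lambda^{-1/16}$. By Proposition 5.1, $u^{(16)}$ is bounded. So the Taylor polynomial of $u$ of degree 15 at $0$ is $O(R^5/\Lambda+\delta^{16})$ on $[-\delta,\delta]$. All norms on polynomials of degree at most 15 are equivalent, and hence
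$$
u^{(k)}(0)=O(\delta^{-k}R^5/\Lambda)=O(\Lambda^{-3/4}),\qquad k\le3.
$$
Thus, given $N=n$, the first three moments of $W$ are $\alpha$, $1$ and $\gamma_*+3\alpha$, up to errors $O(\Lambda^{-3/4})$. This proves the assertions about $\sigma_X$ and $\gamma_X$.

Finally, $\mathbb Ee^{i\tau\hat X}=e^{-ia\tau/s}\psi(\tau/s)$, where $a=\mathbb E[W\mid N=n]=\alpha+O(\Lambda^{-3/4})$ and $s=\sigma_X/\sigma_*$. On substituting (5.4), the terms linear in $\alpha$ cancel, and the last assertion follows. ∎

Put $L=K\sigma_V/v$ if $X=V$, with $K>1$ fixed, and $L=\pi\sigma_S/2$ if $X=S$. Then
$$
\int_{-L}^L\frac{|\mathbb Ee^{i\tau\hat X}-\hat\Psi(\tau)|}{|\tau|}\,d\tau=o(\Lambda^{-1/2}).\tag{5.5}
$$
Indeed, the integrand is bounded for $|\tau|\le1/\Lambda$. By Proposition 5.2, the range $1/\Lambda<|\tau|\le\frac12\log\Lambda$ contributes $O(\Lambda^{-3/4}\log\Lambda)$. On the rest, (5.1) with (4.2) or (4.3) bounds the numerator by $Ce^{-c_K\tau^2}$.

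## 6. Proof of Theorem 2.1

Esseen's smoothing inequality [4, Section XVI.3] states that $\sup_x|P[\hat V\le x]-\Psi(x)|$ is at most $\pi^{-1}$ times the integral in (5.5), plus $24\sup|\Psi'|/(\pi L)$. Here $L\asymp K\sqrt\Lambda$ and $K$ is arbitrary, so (2.1) follows.

The function $|1-x^2|\Phi'(x)$ is largest at $x=0$. Hence
$$
D_V=\frac{|\gamma_V|}{6\sqrt{2\pi}}+o(\Lambda^{-1/2}).
$$
By Proposition 5.2, it now suffices to prove the following.

**Proposition 6.1.** *For $X=V$ we have $\sigma_*^2=ng_V(\rho)$ and $\mathbb EX_*^3=-n\kappa_V(\rho)$. For every $\rho>0$, $n\kappa_V(\rho)\ge c\Lambda_Vv^3$.*

*Proof.* Let $Y=n-V(\eta)$. If the intensity of $\eta$ is changed to $z$, then $Y$ has mean $ne^{-z\phi}$ and variance $ne^{-2z\phi}\int(e^{zw}-1)$. Differentiating a cumulant with respect to $\log z$ adjoins one argument $N$. So at $z=1$ the joint cumulants are
$$
\operatorname{Cov}(Y,N)=-n\phi e^{-\phi},\qquad\operatorname{cum}(Y,N,N)=n(\phi^2-\phi)e^{-\phi},
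$$
$$
\operatorname{cum}(Y,Y,N)=ne^{-2\phi}\Big(\int we^w-2\phi\int(e^w-1)\Big).
$$
Write $w_1,w_2,w_3$ for $w(x),w(y),w(x-y)$. The union of the balls at $0,x,y$ has volume $3\phi-\sum w_j+h$, so
$$
\operatorname{cum}(Y,Y,Y)=ne^{-3\phi}I_3,\qquad I_3:=\iint\Big(e^{w_1+w_2+w_3-h}-\sum_je^{w_j}+2\Big)\,dx\,dy.
$$
The integrand vanishes unless the three balls have connected union, so the integral may be taken over $\mathbb R^{2d}$.

We have $\beta=\phi e^{-\phi}$, and $-X_*$ is the centred version of $Y+\beta N$. Since $\int w=\phi^2$, we get $\sigma_*^2=\operatorname{Var}Y-n\beta^2=ng_V(\rho)$. By multilinearity,
$$
-\frac{e^{3\phi}}n\mathbb EX_*^3=I_3+\Big[3\phi\int we^w-2\phi^3\Big]+\Big[3\phi^4-6\phi^2\int(e^w-1)\Big].\tag{6.1}
$$
Any two of $x,y,x-y$ can serve as the variables of integration, and $\int h(x,y)\,dy=\phi w(x)$. Hence the two brackets equal, respectively,
$$
\iint h\Big(\sum_je^{w_j}-2\Big)\qquad\text{and}\qquad\iint\sum_{j<k}\big[\xi(w_j)\xi(w_k)-(e^{w_j}-1)(e^{w_k}-1)\big].
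$$
Thus the right side of (6.1) is $\iint G$, as required.

Since $0\le h\le\min_jw_j$, Lemma 3.3 gives
$$
\kappa_V(\rho)\ge\frac{e^{-3\phi}}{100}\iint e^h\xi(h)\,dx\,dy.
$$
Restrict the integral to $|x|,|y|\le r$, where $h\ge\pi_d(\rho-r)^d$.

If $\rho\le1$, take $r=\rho/2$. Then $e^h\xi(h)\ge c\phi^2$, so $\kappa_V(\rho)\ge c\phi^4$.

If $\rho>1$, take $r=\rho^{1-d}/2$. Then $h\ge\max(c,\phi-C)$, so $e^h\xi(h)\ge ce^{2\phi}$ and $\kappa_V(\rho)\ge ce^{-\phi}\phi^{2-2d}$.

In each case the lower bound is of order $\Lambda_Vv^3/n$. ∎

Consequently $-\gamma_*=\kappa_V(\rho)/(\sqrt n\,g_V(\rho)^{3/2})\asymp\Lambda^{-1/2}$, and (2.2) follows. ∎

## 7. Proof of Theorem 2.2

The orders of $\sigma:=\sigma_S$ and $\gamma_S$ are given by Propositions 5.1 and 5.2. To prove (2.3), we need the characteristic function near $\pi$.

**Proposition 7.1.** *For fixed $\tau$, as $\Lambda_S\to\infty$,*
$$
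\mathbb E\big[(-1)^{n-S}e^{i\tau\hat S}\big]-e^{-2\lambda}e^{-\tau^2/2}\to0.
$$

*Proof.* By (5.1) and (4.3),
$$
\big|\mathbb E[(-1)^{n-S}e^{i\tau\hat S}]\big|\le C\exp\big(-c\tau^2-c\Lambda\min(\phi,1)\big),\qquad|\tau|\le\pi\sigma/2.\tag{7.1}
$$
Passing to subsequences, assume that $\lambda\to\lambda_0\in[0,\infty]$. If $\lambda_0=\infty$, then $\Lambda\min(\phi,1)\to\infty$ and both terms in the statement tend to zero.

Otherwise $\phi=O(n^{-1/2})$. Let $K$ be the number of components of order three in the geometric graph on $U_1,\dots,U_n$ with distance parameter $\rho$. A component of order at least five exists with probability $O(n\phi^4)=o(1)$. If there is none, then $n-S\equiv K\pmod2$.

Fix $j$. Let $\mathcal C$ be the event that each of the triples $\{U_1,U_2,U_3\},\dots,\{U_{3j-2},U_{3j-1},U_{3j}\}$ spans a connected graph, so that $P[\mathcal C]=(6\lambda/n^3)^j$. Let $\mathcal D$ be the event that each of these triples is a component. By exchangeability,
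$$
\mathbb E\Big[\binom Kje^{i\tau\hat S}\Big]=\frac{n(n-1)\cdots(n-3j+1)}{n^{3j}}\,\frac{\lambda^j}{j!}\,\mathbb E[\mathbf 1_{\mathcal D}e^{i\tau\hat S}\mid\mathcal C].\tag{7.2}
$$
A union bound gives $P[\mathcal D\mid\mathcal C]=1-O_j(\phi)$. Replacing the first $3j$ points by independent uniform points restores the unconditional law. By packing, this replacement changes $S$ by at most $Cj$.

So by Proposition 5.2, the expression (7.2) tends to $e^{-\tau^2/2}\lambda_0^j/j!$. It is also bounded in modulus by $\lambda^j/j!$. The identity $(-1)^K=\sum_j(-2)^j\binom Kj$ and dominated convergence finish the proof. ∎

For an integer $k$, put $b=k+\frac12$ and $x_k=(b-\mu_S)/\sigma$. Then
$$
P[S\le k]-\Psi(x_k)=\frac1{2\pi}\int_{\mathbb R}\Big(\frac{e^{it\mu_S}\hat\Psi(\sigma t)}{it}-\frac{\mathbf 1\{|t|\le\pi\}\,\mathbb Ee^{itS}}{2i\sin(t/2)}\Big)e^{-itb}\,dt.\tag{7.3}
$$
To verify this, subtract the inversion formulae for the masses that the two distributions give to $(a,b)$, with $a$ a half-integer. Then let $a\to-\infty$ and apply the Riemann–Lebesgue lemma.

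For $|t|\le\pi/2$ we have $1/(2\sin(t/2))=1/t+O(|t|)$ and $|\mathbb Ee^{itS}|\le Ce^{-c\sigma^2t^2}$. By (5.5), this range contributes $o(1/\sigma)$ to (7.3), uniformly in $k$. So does the term involving $\hat\Psi$ on $|t|>\pi/2$.

The remaining integrand is $2\pi$-periodic, so we may integrate it over $[\pi/2,3\pi/2]$. With $t=\pi+\tau/\sigma$, its contribution is
$$
\frac{(-1)^{n-k}}{4\pi\sigma}\int_{-\pi\sigma/2}^{\pi\sigma/2}\frac{\mathbb E[(-1)^{n-S}e^{i\tau\hat S}]}{\cos(\tau/(2\sigma))}\,e^{-i\tau x_k}\,d\tau=\frac{(-1)^{n-k}e^{-2\lambda}}{2\sigma}\Phi'(x_k)+o(1/\sigma).
$$
This holds uniformly in $k$, by Proposition 7.1, (7.1) and dominated convergence. Hence, uniformly in $k$ and in $y\in[k,k+1)$,
$$
P[S\le y]-\Phi\Big(\frac{y-\mu_S}\sigma\Big)=\Phi'(x_k)\Big(\frac{\gamma_S}6(1-x_k^2)+\frac{(-1)^{n-k}e^{-2\lambda}}{2\sigma}-\frac{y-b}\sigma\Big)+o(1/\sigma).
$$
Both $\Phi'(x)$ and $|1-x^2|\Phi'(x)$ are largest at $0$, which gives the upper bound in (2.3). For the lower bound, take $k$ within distance 2 of $\mu_S$, and choose its parity and an endpoint of $[k,k+1)$ so that the three terms have the same sign. ∎

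## 8. Proof of Theorem 2.3 and numerics

By Theorems 2.1 and 2.2, there is a constant $\Lambda_1$ such that $D_X\asymp\Lambda_X^{-1/2}$ whenever $\Lambda_X\ge\Lambda_1$. Since $D_X\le1$, it remains to show that $D_X\ge c$ when $\Lambda_X<\Lambda_1$.

We use two facts. An atom of mass $a$ forces $D_X\ge a/2$. If $Y\ge0$, then $D_Y\ge\Phi(-\mu_Y/\sigma_Y)$. Note also that $D_{n-V}=D_V$.

First let $n\ge n_1$, where $n_1$ is a large constant. Then $\Lambda_X<\Lambda_1$ forces $\phi\le C/n$ or $\phi\ge\frac12\log n$. With $A$ another large constant, there are three cases.

*Case 1: $\phi\le C/n$.* All the balls are disjoint with probability at least $\prod_{j<n}(1-j2^d\phi/n)\ge c$. On that event $V=n\phi$ and $S=n$, so there is an atom of mass at least $c$.

*Case 2: $\phi\ge A\log n$.* Divide $\mathbb T_n$ into at most $n$ congruent cubes of diameter at most $\rho$ and volume at least $c\phi$. If $A$ is large enough, a union bound shows that every cube contains at least two points with probability at least $1/2$. On that event $V=n$ and $S=0$.

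*Case 3: $\frac12\log n\le\phi<A\log n$.* For $X=S$ we have $\mu_S=n(1-\phi/n)^{n-1}\le C\Lambda_S\le C$. By Markov's inequality, $S$ has an atom of mass at least $c$.

For $X=V$, put $Y=n-V$. Then $\mu_Y\le ne^{-\phi}$, and
$$
\sigma_Y^2=n\int_{\mathbb T_n}\Big[\Big(1-\frac{|B_\rho(0)\cup B_\rho(x)|}n\Big)^n-\Big(1-\frac\phi n\Big)^{2n}\Big]dx.
$$
The integrand is everywhere at least
$$
(1-2\phi/n)^n-(1-\phi/n)^{2n}\ge-C\phi^2e^{-2\phi}/n.
$$
For $|x|\le\rho^{1-d}$ the union has volume at most $\phi+C$, so there the integrand is at least $ce^{-\phi}$. As $\phi$ is large, it follows that $\sigma_Y^2\ge cne^{-\phi}\phi^{1-d}$. Therefore $\mu_Y^2/\sigma_Y^2\le C\Lambda_V\le C$, and $D_V\ge c$.

Finally, fix one of the finitely many $n<n_1$. Then $S$ has an atom of mass at least $1/(n+1)$. As $\rho\downarrow0$, we have $P[V=n\phi]\to1$. As $\rho\uparrow\rho_n$, we have $P[V=n]\to1$, because no location is at distance $\rho_n$ from two distinct points. On compact subintervals of $(0,\rho_n)$, $\sigma_V$ is continuous and positive, so $\mu_V/\sigma_V$ is bounded. Thus $\inf_\rho D_V>0$, and the proof is complete. ∎

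To conclude, we evaluate the constant in (2.2) for $d=1$, where $\phi=2\rho$. If three ordered points have consecutive gaps $s$ and $t$, the integrand of $I_3$ is
$$
(e^{w(s)}-1)(e^{w(t)}-1)-(e^{w(s+t)}-1),\qquad w(s)=(\phi-s)^+.
$$
Hence $I_3=6\xi(\phi)^2-6\xi(\phi)+3\phi^2$. With (6.1), this gives
$$
g_V(\rho)=2e^{-2\phi}\big(e^\phi-1-\phi-\tfrac12\phi^2\big),
$$
$$
\kappa_V(\rho)=e^{-3\phi}\big(6e^{2\phi}-6(3+3\phi+\phi^2)e^\phi+12+24\phi+21\phi^2+10\phi^3+3\phi^4\big).
$$
For $\rho=1$ we obtain $\lim_{n\to\infty}\sqrt n\,D_V=0.1479\ldots$.

## References

[1] Bartlett, M. S. (1938). The characteristic function of a conditional statistic. *J. London Math. Soc.* **13** 62–67.

[2] Englund, G. (1981). A remainder term estimate for the normal approximation in classical occupancy. *Ann. Probab.* **9** 684–692.

[3] Esseen, C.-G. (1956). A moment inequality with an application to the central limit theorem. *Skand. Aktuarietidskr.* **39** 160–170.

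[4] Feller, W. (1971). *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. Wiley.

[5] Goldstein, L. and Penrose, M. D. (2010). Normal approximation for coverage models over binomial point processes. *Ann. Appl. Probab.* **20** 696–721.

[6] Götze, F. and Hipp, C. (1983). Asymptotic expansions for sums of weakly dependent random vectors. *Z. Wahrsch. Verw. Gebiete* **64** 211–239.

[7] Hall, P. (1988). *Introduction to the Theory of Coverage Processes*. Wiley.

[8] Hoehner, S. and Thäle, C. (2026). Central limit theorem for random partial sphere coverings in high dimensions. arXiv:2604.07711.

[9] Kasprzak, M. J. and Peccati, G. (2023). Vector-valued statistics of binomial processes: Berry–Esseen bounds in the convex distance. *Ann. Appl. Probab.* **33** 3449–3492.

[10] Lachièze-Rey, R. and Peccati, G. (2017). New Berry–Esseen bounds for functionals of binomial point processes. *Ann. Appl. Probab.* **27** 1992–2031.

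[11] Lachièze-Rey, R., Schulte, M. and Yukich, J. E. (2019). Normal approximation for stabilizing functionals. *Ann. Appl. Probab.* **29** 931–993.

[12] Mirakhmedov, S. M., Jammalamadaka, S. R. and Mohamed, I. B. (2014). On Edgeworth expansions in generalized urn models. arXiv:1401.4419.

[13] Penrose, M. (2003). *Random Geometric Graphs*. Oxford Univ. Press.

[14] Penrose, M. D. and Peres, Y. (2010). Local central limit theorems in stochastic geometry. arXiv:1006.3523.

[15] Penrose, M. D. and Yang, X. (2025). On the components of random geometric graphs in the dense limit. arXiv:2501.02676.

[16] Rinott, Y. and Rotar, V. (2003). On Edgeworth expansions for dependency-neighborhoods chain structures and Stein's method. *Probab. Theory Related Fields* **126** 528–570.

[17] Thäle, C. (2026). Uniform Berry–Esseen bounds for random polygons. arXiv:2612.00369.

[18] Tikhomirov, A. N. (1980). On the convergence rate in the central limit theorem for weakly dependent random variables. *Theory Probab. Appl.* **25** 790–809.
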